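\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\hH}{\widehat{H}}

\title{Primitive divisors of elliptic divisibility sequences\\ with $j=1728$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a rational point of infinite order on $y^2=x^3+ax$, with $a$ fourth-power-free, and let $B_n$ be the denominator of $x(nP)$. We give a short proof, with no machine computation, of Verzobio's theorem that $B_n$ has a primitive divisor whenever $5\mid n$. The same proof works with any prime congruent to $1$ modulo $4$ in place of $5$.
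\end{abstract}

\section{Introduction}

\begin{definition}
A \emph{primitive divisor} of a term of an integer sequence is a prime that divides this term and none of the earlier ones.
\end{definition}

\begin{definition}
Let $E$ be an elliptic curve over $\Q$, given by a Weierstrass equation, and let $P\in E(\Q)$ be non-torsion. For $n\geq1$, let $B_n=B_n(E,P)>0$ be the denominator of $x(nP)$ in lowest terms. The $B_n$ form the \emph{elliptic divisibility sequence} of $P$.
\end{definition}

Silverman \cite[Proposition 10]{wieferich} showed that only finitely many terms of such a sequence lack a primitive divisor. Uniform explicit results for the congruent number curves were obtained by Everest, McLaren and Ward \cite{EMW} and by Ingram \cite{ingram}. Voutier and Yabuta \cite{VY} treated all the curves
\[
E_a:\ y^2=x^3+ax
\]
with $a$ fourth-power-free, and their theorem gives a primitive divisor for every even $n\geq 4$. Their proof uses the case $5\mid n$. Verzobio found a gap at that step and supplied a proof that $B_n$ has a primitive divisor when $5\mid n$ \cite[Theorem 1.3]{verzobio}. He reached the same conclusion for composite square-free $n$ whose least prime factor is congruent to $1$ modulo $4$ \cite[Theorem 1.4]{verzobio}.

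The proof of the first of these theorems combines explicit estimates for canonical heights, tables of curves, a search for points of small height and the machine solution of several hundred Thue equations. The second also needs a root separation bound for division polynomials, derived from the Weierstrass $\sigma$-function. We obtain both from one argument that uses none of these tools.

\begin{theorem}\label{main}
Let $a$ be a non-zero fourth-power-free integer and let $P\in E_a(\Q)$ be non-torsion. If $n$ is divisible by a prime $p\equiv1\pmod 4$, then $B_n(E_a,P)$ has a primitive divisor. In particular, this holds for every multiple $n$ of $5$.
\end{theorem}

The theorem includes the prime indices $n=p$, which the method of \cite{verzobio} does not reach; see the last remark of that paper.

The idea is the following. Write $n=pm$ and $p=r^2+s^2$, and let $\Phi(Q)$ be the absolute value of the numerator of $1+x(rQ)/x(sQ)$. Modulo a prime factor of $\Phi(Q)$, the point $Q$ is killed by $r+si$ or $r-si$, and hence by $p$. If $B_n$ has no primitive divisor, it follows that $\Phi(mP)$ divides, up to a small factor, the product of the $\Phi((m/l)P)$ over the primes $l\mid m$. When $x(mP)>0$, there is no cancellation in the sum that defines $\Phi(mP)$, and it is too large for this to happen. When $x(mP)<0$, the point $nP$ lies on the bounded real component, so that $B_n$ itself is large.

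Several ingredients come from earlier work. The comparison of a term with the terms of index $n/l$ goes back to \cite{wieferich}. The argument on the bounded component, and the use of the abscissas of two different multiples of $P$ to bound $B_n$ from below, appear in \cite{EMW,VY}. The number $\Phi(Q)$ is essentially a value of the factor of the $p$-th division polynomial used in \cite{ingram,VY} for $p=5$ and in \cite{verzobio} in general. Primitive divisors attached to complex endomorphisms were studied by Streng \cite{streng}. The coordinate $x^2/a$ is the one in Ingram's Thue equations \cite{ingram}, and Naskr\k{e}cki and Streng \cite{NS} pass to a fixed twist in a similar way over function fields.

Two choices make the proof short. We compare $\Phi(mP)$ with earlier values of $\Phi$, which are much smaller than the terms $B_{n/l}$. We also measure a point by the height of $x^2/a$, which removes $a$ from all the estimates, so that small indices and small curves need no separate computation.

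Voutier and Yabuta expect a primitive divisor for all $n\geq4$ \cite[Remark 1.5]{VY}. Together with their result for even $n$, Theorem \ref{main} reduces this conjecture to the indices whose prime factors are all congruent to $3$ modulo $4$.

\section{Preliminaries}

Throughout, $a$ is a non-zero fourth-power-free integer, the letters $l$ and $q$ denote primes, and $v_q$ is the $q$-adic valuation. We begin with the standard facts on reduction.

\begin{lemma}\label{reduction}
Let $b\neq0$ be an integer and let $v$ be a discrete valuation of a number field $K$.
\begin{enumerate}[label=(\alph*)]
\item The points of $E_b(K)$ with non-singular reduction at $v$ form a subgroup, on which reduction is a homomorphism. Its kernel consists of $O$ and the points with $v(x)<0$.
\item For each $c>0$, the points with $v(x)\leq -c$ form, together with $O$, a subgroup of $E_b(K)$.
\end{enumerate}
\end{lemma}
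\begin{proof}
See \cite[Propositions VII.2.1 and VII.2.2, and Section IV.3]{AEC}. The proofs given there require only that the equation have integral coefficients.
\end{proof}

Thus the indices $k$ with $q\mid B_k$ are the multiples of the least such index. In particular, a prime factor of $B_n$ that is not primitive divides $B_{n/l}$ for some $l\mid n$.

\begin{lemma}\label{lift}
Let $v:K^*\to\Z$ be a valuation of a number field with $v(q)=1$, and let $R\in E_a(K)$ be a non-torsion point with $v(x(R))<0$. Then, in the valuation ring of $v$,
\[
\frac{x(R)}{x(kR)}\equiv k^2\pmod{q^4}\qquad\text{for all }k\geq1.
\]
In particular, $v(x(lR))=v(x(R))-2v(l)$ for every prime $l$.
\end{lemma}
\begin{proof}
Write $R=(x,y)$. Since $2v(y)=3v(x)$, we have $v(x)\leq-2$, so $t=a/x^2$ satisfies $v(t)\geq4$. By \cite[Exercise 3.7]{AEC}, $x(kR)=\phi_k/\psi_k^2$, where $\phi_k,\psi_k^2\in\Z[x,a]$ have leading terms $x^{k^2}$ and $k^2x^{k^2-1}$. The recursions that define these polynomials show that they are homogeneous when $x$ has weight $1$ and $a$ has weight $2$. So $x\psi_k^2/\phi_k$ is the quotient of an element of $k^2+t\Z[t]$ by an element of $1+t\Z[t]$, which proves the congruence. The last assertion follows because $v(l^2)\leq2$.
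\end{proof}

For a non-torsion point $Q\in E_a(\Q)$, define coprime integers $X=X(Q)>0$ and $Y=Y(Q)$, and a height $H=H(Q)$, by
\[
\frac{x(Q)^2}{a}=\frac XY,\qquad H=X+\abs{Y}.
\]
Then $Y$ has the sign of $a$, and
\begin{equation}\label{vY}
v_q(Y)=\max\{0,\ v_q(a)-2v_q(x(Q))\}.
\end{equation}
For $Q=(x,y)$ the duplication formula reads $x(2Q)=\big((x^2-a)/(2y)\big)^2$. It gives
\begin{equation}\label{dup}
gX(2Q)=(X-Y)^4,\qquad gY(2Q)=16XY(X+Y)^2,
\end{equation}
where $g$ is the greatest common divisor of the right-hand sides. No odd prime divides $g$. Hence $g=1$ if $XY$ is even, $g=16$ if $4\mid X+Y$, and $g=64$ if $4\mid X-Y$. In the first two cases $Y(2Q)$ is even and in the third $X(2Q)$ is even, so
\begin{equation}\label{even}
X(2Q)\,Y(2Q)\ \text{ is always even.}
\end{equation}

Let $h$ be the logarithmic height on $\Q$ and let $\hat h(Q)=\frac12\lim_j 4^{-j}h(x(2^jQ))$ be the canonical height, which is a quadratic form \cite[Theorem VIII.9.3]{AEC}. Put $\hH(Q)=\exp(4\hat h(Q))$. As $\log H(Q)-2h(x(Q))$ is bounded for fixed $a$, we have
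\[
\hH(Q)=\lim_{j\to\infty}H(2^jQ)^{1/4^j},\qquad \hH(kQ)=\hH(Q)^{k^2}.
\]

\begin{lemma}\label{height}
Every non-torsion point $Q\in E_a(\Q)$ satisfies
\[
\tfrac12\hH(Q)<H(Q)<3\hH(Q)\qquad\text{and}\qquad 7\leq H(2Q)\leq\hH(2Q)=\hH(Q)^4.
\]
\end{lemma}
\begin{proof}
Put $D=X-\abs Y$, so that $4X\abs Y=H^2-D^2$. By \eqref{dup},
\begin{equation}\label{H2}
gH(2Q)=\begin{cases}(2H^2-D^2)^2&\text{if }Y>0,\\ H^4+4D^2(H^2-D^2)&\text{if }Y<0.\end{cases}
\end{equation}
In both cases $H^4\leq gH(2Q)\leq4H^4$. Iterating the upper bound gives $\hH(Q)\leq4^{1/3}H<2H$. By \eqref{even}, we have $g=1$ at each of the points $2Q,4Q,\dots$, so iterating the lower bound gives $H(2Q)\leq\hH(2Q)$. Therefore $H^4\leq64H(2Q)\leq64\hH(Q)^4$, and $H<3\hH(Q)$.

Since $2Q$ is non-torsion, $X\neq\pm Y$, and so $H\geq3$. If $H=3$, then $g=1$ and $H(2Q)\geq81$. If $H=4$, then $D=\pm2$ and \eqref{H2} gives $H(2Q)\geq448/64=7$. If $H\geq5$, then $H(2Q)\geq5^4/64>7$.
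\end{proof}

\begin{lemma}\label{gcd}
Let $Q\in E_a(\Q)$ be non-torsion and put $X_k=X(kQ)$, $Y_k=Y(kQ)$. Let $r$ and $s$ be coprime positive integers with $s$ even.
\begin{enumerate}[label=(\alph*)]
\item We have $\gcd(Y_j,Y_k)=\abs{Y_{\gcd(j,k)}}$ for all $j,k\geq1$.
\item The integers $X_s$ and $X_rY_r$ are coprime.
\item If $q\nmid X_s$, then $v_q(x(sQ))\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\theta^4=a$, then $(x,y)\mapsto(x/\theta^2,y/\theta^3)$ is an isomorphism from $E_a$ to $y^2=x^3+x$ over $\Q(\theta)$, and the square of the new abscissa is $X/Y$. By Lemma \ref{reduction}(b), for each prime power $q^e$ the integers $k$ with $q^e\mid Y_k$ form, together with $0$, a subgroup of $\Z$.

(b) By \eqref{dup}, every prime factor of $X_kY_k$ divides $Y_{2k}$. A common prime factor of $X_s$ and $X_rY_r$ would thus divide $\gcd(Y_{2s},Y_{2r})=\abs{Y_2}$, and hence $Y_s$. But $X_s$ and $Y_s$ are coprime.

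(c) If $q\nmid X_s$, then $2v_q(x(sQ))\leq v_q(a)\leq3$. Also $v_q(x(sQ))$ is even, because $x(sQ)$ is a square by the duplication formula.
\end{proof}

\begin{lemma}\label{rho}
Put $\rho(m)=\sum_{l\mid m}l^{-2}$. Then $\rho(m)<0.21$ for odd $m$, and $m\big(\frac12-\rho(m)\big)\geq\frac45$ for all $m\geq3$.
\end{lemma}
\begin{proof}
The sum of $k^{-2}$ over the positive integers prime to $6$ is $\pi^2/9$. So $\sum_{l>2}l^{-2}<\frac19+\frac{\pi^2}9-1<0.21$, and $\rho(m)<0.46$ for every $m$. This proves the first claim, and the second for $m\geq30$. If $6\leq m<30$, then $m$ has at most two prime factors and $m(\frac12-\rho(m))\geq6(\frac12-\frac14-\frac19)=\frac56$. For $m=3,4,5$ the values are $\frac76$, $1$ and $\frac{23}{10}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a non-torsion point $P\in E_a(\Q)$ and an index $n=pm$, where $p\equiv1\pmod4$ is prime and $m\geq1$ is arbitrary. Put $W=\hH(P)$. By Lemma \ref{height},
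\[
W^4\geq7.
\]
The identity component of $E_a(\R)$ is a subgroup of index at most $2$, and a non-torsion point lies in it exactly when its abscissa is positive. We first treat the case where $mP$ lies outside it.

\begin{proposition}\label{negative}
If $x(mP)<0$, then $B_n$ has a primitive divisor.
\end{proposition}
\begin{proof}
Write $X_k=X(kP)$ and $Y_k=Y(kP)$. The hypothesis implies that $n$ is odd and $x(nP)<0$. The equation of the curve then gives $x(nP)^2<-a$, so $X_n<\abs{Y_n}$.

Assume that $B_n$ has no primitive divisor. We claim that
\begin{equation}\label{Ydiv}
Y_n\ \text{ divides }\ \prod_{l\mid n}l^4\,Y_{n/l}.
\end{equation}
Let $q\mid Y_n$. If $q\mid B_n$, then $q\mid B_{n/l}$ for some $l\mid n$, and $v_q(Y_n)=v_q(l^4Y_{n/l})$ by Lemma \ref{lift} and \eqref{vY}. If $q\nmid B_n$, then $v_q(Y_n)\leq v_q(a)$ by \eqref{vY}, and we apply Lemma \ref{gcd} with $(r,s)=(n,2)$. Parts (b) and (c) give $v_q(x(2P))\leq0$, so $v_q(Y_2)\geq v_q(a)\geq v_q(Y_n)$. Part (a) now gives $v_q(Y_n)=v_q(Y_1)\leq v_q(Y_{n/p})$. This proves \eqref{Ydiv}.

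By Lemma \ref{height}, and because every $l\mid n$ is at least $3$,
\[
W^{n^2}<2H(nP)<4\abs{Y_n}<4\prod_{l\mid n}3l^4\,W^{n^2/l^2}\leq4n^5\,W^{n^2\rho(n)}.
\]
Hence $7^{0.79n^2/4}<4n^5$ by Lemma \ref{rho}. For $n\geq5$ the exponent is at least $n-\frac1{16}$, and $7^{1/16}<\frac54$. So $7^n<5n^5$, which is false for every $n\geq5$.
\end{proof}

For the remaining case, write $p=r^2+s^2$ with $r,s>0$ and $s$ even. Then $r$ and $s$ are coprime. For a non-torsion point $Q\in E_a(\Q)$, write
\[
\frac{x(rQ)}{x(sQ)}=\frac UV\quad\text{in lowest terms with }V>0,\qquad\text{and put}\qquad\Phi(Q)=\abs{U+V}.
\]

\begin{lemma}\label{size}
The integer $\Phi(Q)$ is odd, and $\Phi(Q)^2<3\hH(Q)^p$. If $x(Q)>0$, then
\[
\Phi(Q)>1\qquad\text{and}\qquad\abs{Y(Q)}\,\Phi(Q)^2>\tfrac12\hH(Q)^{(p+3)/2}.
\]
\end{lemma}
\begin{proof}
In the notation of Lemma \ref{gcd}, $U^2/V^2=X_rY_s/(X_sY_r)$. Parts (a) and (b) of that lemma show that
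\begin{equation}\label{UV}
U^2=X_r\cdot\frac{Y_s}{Y_1},\qquad V^2=X_s\cdot\frac{Y_r}{Y_1},
\end{equation}
where all four factors are positive integers. If $Y_1$ is odd, then $X_sY_s/Y_1$ is even by \eqref{even}. If $Y_1$ is even, then $Y_2/Y_1$ is even by \eqref{dup}, and so is its multiple $Y_s/Y_1$. In both cases one of the coprime integers $U,V$ is even, so $\Phi(Q)$ is odd. By the Cauchy--Schwarz inequality and Lemma \ref{height}, using that $s$ is even,
\[
\Phi(Q)^2\leq\Big(\sqrt{X_r\abs{Y_s}}+\sqrt{\abs{Y_r}X_s}\Big)^2\leq H(rQ)H(sQ)<3\hH(Q)^{r^2+s^2}.
\]

If $x(Q)>0$, then $rQ$ and $sQ$ have positive abscissas, so $U>0$ and $\Phi(Q)=U+V>1$. Let $k=\max\{r,s\}$. From \eqref{UV},
\[
\abs{Y_1}\Phi(Q)^2>\abs{Y_1}(U^2+V^2)=X_r\abs{Y_s}+X_s\abs{Y_r}\geq H(kQ)>\tfrac12\hH(Q)^{k^2}.
\]
Finally, $2k^2=p+\abs{r^2-s^2}\geq p+3$.
\end{proof}

Next we study the prime factors of $\Phi$. The ring $\Z[i]$ acts on $E_a(\Q(i))$ through $i(x,y)=(-x,iy)$, and this action commutes with reduction.

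\begin{lemma}\label{chord}
Let $q$ be odd, let $v$ be a valuation of $\Q(i)$ extending $v_q$, and let $\alpha=r\pm si$. Let $R\in E_a(\Q)$ be a non-torsion point whose reduction at $v$ is non-singular, different from $O$, and killed by $\alpha$. Then
\[
v(x(\alpha R))=-2v_q(\Phi(R))<0.
\]
\end{lemma}
\begin{proof}
The reduction of $R$ is killed by $\bar\alpha\alpha=p$, so it has order $p$. The point $\alpha R$ is the sum of $rR=(x_1,y_1)$ and $\pm siR=(x_2,y_2)$, and these reduce to opposite points of order $p$. So their coordinates are integral at $v$, with $x_1\equiv x_2$ and $y_1\equiv-y_2\not\equiv0$. Hence $y_1-y_2$ is a unit, and the equation of the curve shows that $x_1$ and $x_2$ are units too. It follows that $x_1-x_2=x(rR)+x(sR)$ has valuation $v_q(\Phi(R))$, which is therefore positive. The result now follows from the addition formula
\[
x(\alpha R)=\Big(\frac{y_1-y_2}{x_1-x_2}\Big)^2-x_1-x_2.\qedhere
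\]
\end{proof}

Put $\varepsilon=p$ if $p\mid B_m$, and $\varepsilon=1$ otherwise. By \eqref{vY} and the fact that a negative $v_p(x)$ is even,
\begin{equation}\label{eps}
\varepsilon^4\leq\abs{Y(mP)}.
\end{equation}
Put also $l_*=l$ for odd primes $l$, and $2_*=1$.

\begin{proposition}\label{key}
If $B_n$ has no primitive divisor, then $\Phi(mP)$ divides $\varepsilon\prod_{l\mid m}l_*\,\Phi\big((m/l)P\big)$.
\end{proposition}
\begin{proof}
Let $Q=mP$ and let $q\mid\Phi(Q)$. Then $q$ is odd and $q\nmid UV$, so $q\nmid X(sQ)$ by \eqref{UV}. With Lemma \ref{gcd}(c), this gives
\[
v_q(x(rQ))=v_q(x(sQ))\leq0.
\]

Suppose that this valuation is negative. Then $q$ divides $B_{rm}$ and $B_{sm}$, and hence $B_m$. Applying Lemma \ref{lift} to both sides of $Ux(Q)/x(rQ)=Vx(Q)/x(sQ)$, we get $r^2U\equiv s^2V\pmod{q^4}$, that is,
\[
r^2(U+V)\equiv pV\pmod{q^4}.
\]
As $q\mid U+V$ and $q\nmid V$, this forces $q=p$ and $v_q(\Phi(Q))=1=v_q(\varepsilon)$.

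Suppose now that the valuation is zero, and reduce at a valuation $v$ of $\Q(i)$ extending $v_q$. The only possible singular point of the reduced curve is $(0,0)$. So $rQ$ and $sQ$ reduce to non-singular points other than $O$, and therefore so does $Q$. Moreover $x(rQ)\equiv-x(sQ)=x(siQ)$, so the reductions of $rQ$ and $siQ$ are equal or opposite. Thus the reduction $\widetilde Q$ of $Q$ is killed by $\alpha=r\pm si$ for a suitable sign, and it has order $p$.

In particular $q\mid B_n$, and so $q\mid B_{n/l}$ for some $l\mid n$. Since $q\nmid B_m$, we have $l\neq p$, and hence $l\mid m$. Let $R=(m/l)P$ and choose integers $u,w$ with $ul+wp=1$. Then $R=uQ+w(n/l)P$ reduces to $u\widetilde Q$, with $p\nmid u$. So Lemma \ref{chord} applies to both $Q$ and $R$. Since $\alpha Q=l(\alpha R)$ and $q$ is unramified in $\Q(i)$, Lemma \ref{lift} gives
\[
v_q(\Phi(Q))=v_q(\Phi(R))+v_q(l)=v_q(l_*\Phi(R)).\qedhere
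\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $B_n$ has no primitive divisor and let $Q=mP$. By Proposition \ref{negative}, $x(Q)>0$. Put $C_m=\prod_{l\mid m}3l_*^2$. Lemma \ref{size}, Proposition \ref{key} and \eqref{eps} give
\[
\tfrac12W^{m^2(p+3)/2}<\abs{Y(Q)}\,\Phi(Q)^2\leq\abs{Y(Q)}\,\varepsilon^2\,C_m\,W^{pm^2\rho(m)}\leq H(Q)^{3/2}\,C_m\,W^{pm^2\rho(m)}.
\]
Since $\hH(Q)=W^{m^2}$, we obtain
\begin{equation}\label{final}
W^{pm^2(\frac12-\rho(m))}<2C_m\bigg(\frac{H(Q)}{\hH(Q)}\bigg)^{3/2}<11m^3,
\end{equation}
where the last step uses $H(Q)<3\hH(Q)$ and $3l_*^2\leq l^3$. Recall that $p\geq5$ and $W^4\geq7$.
\begin{itemize}
\item If $m\geq3$, the exponent of $W$ in \eqref{final} is at least $4m$ by Lemma \ref{rho}. So $7^m<11m^3$, which is false for every $m\geq3$.
\item If $m=2$, then $C_m=3$, and $H(Q)\leq\hH(Q)$ by Lemma \ref{height}. The first inequality in \eqref{final} gives $W^p<6$, which is false.
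\item If $m=1$, then \eqref{final} gives $W^{5/2}<11$. So $W<3$ and $\abs{Y(P)}<3W<9$, and \eqref{eps} forces $\varepsilon=1$. Then $\Phi(P)=1$ by Proposition \ref{key}, which contradicts Lemma \ref{size}.
\end{itemize}
Hence $B_n$ has a primitive divisor.
\end{proof}

\begin{remark}
For $p=5$ we have $(r,s)=(1,2)$, and $\Phi(Q)$ is the odd part of $5X^2+2XY+Y^2$. The division into two cases cannot simply be dropped. The point $P=(-2,4)$ on $E_{-12}$ has $x(2P)=4$ and $\Phi(P)=1$, so $\Phi$ detects no primitive divisor of $B_5$. This point is covered by Proposition \ref{negative}.
\end{remark}

\end{document}
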